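\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\D}{\Delta}
\newcommand{\G}{\Gamma}
\newcommand{\F}{\mathcal F}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\conv}{conv}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Powers of monomial ideals with multiplicities]
{Cohen-Macaulayness of large powers of monomial ideals with multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Terai and Trung proved that if one symbolic (or ordinary) power of exponent $m\ge 3$ of a squarefree monomial ideal satisfies $(S_2)$, then all its symbolic (or ordinary) powers are Cohen-Macaulay. We extend both theorems to non-radical ideals without raising the bound $3$. The symbolic theorem holds for every intersection of powers of incomparable monomial primes, whatever the exponents. Matroids are then replaced by an explicit class of weighted complexes containing the valuated matroids. The ordinary theorem holds for every monomial ideal which is generically a complete intersection. In the squarefree case we also show that the given power may be replaced by an arbitrary ideal lying between two powers, and we find exactly how far apart these may be.
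\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the extent to which one power of a monomial ideal controls the Cohen-Macaulayness of all the others. Let $S=K[x_1,\dots,x_n]$ be a polynomial ring over a field and $\D$ a simplicial complex on $[n]=\{1,\dots,n\}$ with set of facets $\F(\D)$. Put $\ov F=[n]\setminus F$ and $P_{\ov F}=(x_i\mid i\in\ov F)$. A \emph{weighted complex} $(\D,w)$ is obtained by giving every facet $F$ a positive integer $w_F$. Its ideal and the symbolic powers of this ideal are
\[
I_{\D,w}=\bigcap_{F\in\F(\D)}P_{\ov F}^{\,w_F},\qquad
I_{\D,w}^{(m)}=\bigcap_{F\in\F(\D)}P_{\ov F}^{\,mw_F}.
\]
For $w=1$ we get the Stanley-Reisner ideal $I_\D$.
\smallskip

Minh-Trung \cite{MT} and Varbaro \cite{Va1} showed that all $I_\D^{(m)}$ are Cohen-Macaulay exactly when $\D$ is a matroid. Terai and Trung \cite{TT} then proved that $\D$ is already a matroid if a single $I_\D^{(m)}$ with $m\ge3$ satisfies Serre's condition $(S_2)$ or, for $\dim\D\ge2$, is quasi-Buchsbaum. Under the same hypotheses on $I_\D^m$ they proved that $I_\D$ is a complete intersection. More recently, Lyle and Mantero \cite{LM} gave new proofs and added the vertex decomposability of the polarizations to the equivalent conditions. H\`a and Minh \cite{HM1,HM2} showed that the Cohen-Macaulayness of one quotient $I_\D^{(r)}/I_\D^{(m)}$ or $I_\D^r/I_\D^m$ with $r<m$, $m\ge3$, has the same effect. These results concern squarefree ideals.
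\smallskip

Less is known in the presence of multiplicities. For graphs on four vertices, $I_{\D,w}$ defines a tetrahedral curve, and the Cohen-Macaulay ones were classified in \cite{Fr,GH}. In general, \cite[Theorem 1.6]{MT} translates the Cohen-Macaulayness of $I_{\D,w}$ into the insolubility of Diophantine systems, one for each non-Cohen-Macaulay subcomplex generated by facets. Special weights attached to matroids were treated by Varbaro \cite[Theorem 4.1.6]{Va2} and by Mantero-Nguyen \cite{MN}. So we ask:
\medskip

\noindent{\bf Question 1}. Is there a fixed exponent, independent of $\D$ and $w$, which decides whether all $I_{\D,w}^{(m)}$ are Cohen-Macaulay? What replaces the matroids?
\medskip

For ordinary powers the natural setting is that of the Cowsik-Nori theorem \cite{CN}, namely ideals which are complete intersections at their minimal primes. Monomial ideals of this kind were studied in \cite{NV}, and powers of edge ideals of weighted oriented graphs in \cite{HLTZ}.
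\medskip

\noindent{\bf Question 2}. If a monomial ideal is generically a complete intersection and has one Cohen-Macaulay power of exponent $m\ge3$, is it a complete intersection?
\medskip

We answer both questions. Let $e_A\in\RR^n$ be the indicator vector of $A\subseteq[n]$. The polyhedron
\[
\Pi(\D,w)=\conv\{e_{\ov F}/w_F\mid F\in\F(\D)\}+\RR^n_{\ge0}
\]
has one vertex for each facet. Call two facets $F,G$ \emph{adjacent} if $|F\setminus G|=|G\setminus F|=1$. We say that $(\D,w)$ is \emph{matroidal} if $\D$ is pure and the ends of every bounded edge of $\Pi(\D,w)$ correspond to adjacent facets.

\begin{Theorem}\label{SymMain}
Let $(\D,w)$ be a weighted complex and $I=I_{\D,w}$. The following conditions are equivalent:\par
{\rm (i)} $I^{(m)}$ is Cohen-Macaulay for all $m\ge1$.\par
{\rm (ii)} $I^{(m)}$ is Cohen-Macaulay for one $m\ge3$.\par
{\rm (iii)} $I^{(m)}$ satisfies $(S_2)$ for one $m\ge3$.\par
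{\rm (iv)} The module $I^{(r)}/I^{(m)}$ satisfies $(S_2)$ for one pair $0\le r<m$ with $m\ge3$.\par
{\rm (v)} For all $m\ge1$, the polarization of $I^{(m)}$ defines a pure shellable complex.\par
{\rm (vi)} $(\D,w)$ is matroidal.\par
\noindent If $\dim\D\ge2$, they are also equivalent to\par
{\rm (vii)} $I^{(m)}$ is (quasi-)Buchsbaum for one $m\ge3$.
\end{Theorem}

\begin{Theorem}\label{OrdMain}
Let $I$ be a monomial ideal which is generically a complete intersection. The following conditions are equivalent:\par
{\rm (i)} $I^m$ is Cohen-Macaulay for all $m\ge1$.\par
{\rm (ii)} $I^m$ is Cohen-Macaulay for one $m\ge3$.\par
{\rm (iii)} $I^m$ satisfies $(S_2)$ for one $m\ge3$.\par
{\rm (iv)} $I$ is a complete intersection.\par
\noindent If $\dim S/I\ge3$, they are also equivalent to\par
{\rm (v)} $I^m$ is (quasi-)Buchsbaum for one $m\ge3$.
\end{Theorem}

The pair $(\D,1)$ is matroidal exactly when $\D$ is a matroid. Hence these theorems contain the two main theorems of \cite{TT}, and Theorem \ref{SymMain} also contains the symbolic classification of \cite{HM1,HM2}. The bound $3$ cannot be lowered, as the $5$-cycle shows \cite{TT}. For general $w$, the complex underlying a matroidal pair need not be a matroid. Nevertheless the condition is easy to test: all links of positive dimension must be connected, and each pair of disjoint edges in a one-dimensional link must satisfy the inequality \eqref{E} below (Corollary \ref{criterion}).
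\smallskip

Some restriction on the ideal is needed in results of this type; see \cite{Ho} for the case of integral closures. In fact, each of our theorems fails for the class of ideals in the other. Examples \ref{ex1} and \ref{ex2} give such ideals whose first $100$ symbolic or ordinary powers are Cohen-Macaulay while no later one is.
\smallskip

The proof of Theorem \ref{SymMain} follows the plan of \cite{TT}, which is to reduce to graphs through a local-global principle and to detect connectedness by Takayama's formula \cite{Ta}. The matroid axioms are no longer available, and two new arguments take their place. First, when the facets are added in the order given by a linear form on $\Pi(\D,w)$, the local hypothesis prevents connected components from merging (Theorem \ref{local}). Second, a real obstruction on a weighted graph can be rounded to an integral one for every $m\ge3$, however large the weights are (Lemma \ref{rounding}). For Theorem \ref{OrdMain} the main point is that adjacent primary components must have the same exponents (Lemma \ref{points}).
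\smallskip

As applications we obtain an algebraic characterization of valuated matroids (Corollary \ref{valcor}) and the following strengthening of \cite{TT} for Stanley-Reisner ideals. Here $J$ need be neither monomial nor homogeneous.

\begin{Theorem}\label{between}
Let $3\le m\le M$ and let $J\subset S$ be an ideal satisfying $(S_2)$.\par
{\rm (i)} If $I_\D^{(M)}\subseteq J\subseteq I_\D^{(m)}$ and $2M\le 3m-3$, then $\D$ is a matroid.\par
{\rm (ii)} If $I_\D^{M}\subseteq J\subseteq I_\D^{m}$ and $3M\le 4m-2$, then $I_\D$ is a complete intersection.\par
\noindent Both bounds on $M$ are best possible for every $m$, even if $J$ is Cohen-Macaulay.
\end{Theorem}

Section 2 develops the combinatorics of matroidal pairs. Symbolic powers are treated in Section 3, ordinary powers in Section 4, and the applications in Section 5. Our general references are \cite{BH} and \cite{Ox}.

\section{Weighted complexes and matroids}

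We do not require every element of $[n]$ to be a vertex of $\D$, but we assume $[n]\notin\D$, so that our ideals are nonzero. We put $w_H=0$ if $H$ is not a facet. A \emph{graph} is a pure complex of dimension one. For $\sigma\in\D$, the link $\lk\sigma$ is regarded as a weighted complex on $\ov\sigma$, the facet $F\setminus\sigma$ having weight $w_F$. The complex $\D=\lk\emptyset$ counts as a link.
\smallskip

For $\alpha\in\RR^n_{\ge0}$ write $\alpha(A)=\sum_{i\in A}\alpha_i$ and
\[
\ell_F(\alpha)=\alpha(\ov F)/w_F,\qquad
\D_\alpha=\langle F\in\F(\D)\mid \ell_F(\alpha)<1\rangle .
\]
The void complex is considered connected. Passing to a link does not change the numbers $\ell_F(\alpha)$. We call $\alpha$ \emph{generic} if its coordinates are positive and the $\ell_F(\alpha)$ are distinct. A small increase of the coordinates does not change $\D_\alpha$, so every $\D_\alpha$ is given by a generic vector.
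\smallskip

Let $\Pi=\Pi(\D,w)$ and $p_F=e_{\ov F}/w_F$, so that $\ell_F(\alpha)=\alpha\cdot p_F$. The face of $\Pi$ on which the coordinates in $\sigma$ vanish is $\Pi(\lk\sigma,w)$, and it contains $p_F$ if and only if $\sigma\subseteq F$. Taking $\sigma=F$ we see that each $p_F$ is a vertex. We also see that links of matroidal pairs are matroidal. A bounded face is cut out by a linear form with positive coefficients. Hence for each bounded edge $[p_F,p_G]$ there is $\alpha\in\RR^n_{>0}$ with
\begin{equation}\label{edge}
\ell_F(\alpha)=\ell_G(\alpha)=1<\ell_H(\alpha)\quad\text{for all other facets }H.
\end{equation}

If $\dim\D\le0$, then $(\D,w)$ is always matroidal. If $\D$ is pure and $w=1$, the bounded edges of $\Pi$ are the edges of its face $\conv\{e_{\ov F}\}$. By \cite{GGMS}, these are all parallel to differences of unit vectors if and only if the sets $\ov F$ are the bases of a matroid. By duality, $(\D,1)$ is matroidal if and only if $\D$ is a matroid.
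\smallskip

Part (i) of the next lemma extends the fact that generic linear forms shell matroid complexes (see \cite{HS}).

\begin{Lemma}\label{sweep}
Let $(\D,w)$ be a pure weighted complex.\par
{\rm (i)} Suppose that $(\D,w)$ is matroidal, $\alpha$ is generic and $\ell_G(\alpha)<\ell_F(\alpha)$. Then there is a facet $H\supseteq F\cap G$ adjacent to $F$ with $\ell_H(\alpha)<\ell_F(\alpha)$.\par
{\rm (ii)} $(\D,w)$ is matroidal if and only if $\G_\alpha$ is connected for every link $\G$ of positive dimension and every $\alpha\ge0$.
\end{Lemma}

\begin{proof}
(i) The vertex $p_F$ does not minimize $\alpha$ on the face $\Pi(\lk(F\cap G),w)$. So $\alpha$ decreases along some edge of this face issuing from $p_F$. The edge is bounded because $\alpha$ is nonnegative on $\Pi$. Its other end is the required $p_H$.

(ii) Let $(\D,w)$ be matroidal. We may take $\alpha$ generic. By (i), applied to $\G$, every facet of $\G_\alpha$ is joined through adjacent facets of $\G_\alpha$ to the facet of least value. Adjacent facets meet since $\dim\G\ge1$.

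Conversely, let $[p_F,p_G]$ be a bounded edge, $\alpha$ as in \eqref{edge}, and $\G=\lk(F\cap G)$. For $\lambda<1$ close to $1$, the only facets of $\G_{\lambda\alpha}$ are the disjoint sets $F\setminus G$ and $G\setminus F$. Hence $\dim\G=0$, that is, $F$ and $G$ are adjacent.
\end{proof}

For $w=1$ the following local-global principle is \cite[Theorem 2.7]{TT}.

\begin{Theorem}\label{local}
Let $\dim\D\ge2$. Then $(\D,w)$ is matroidal if and only if $\D$ is connected and the link of every vertex is matroidal.
\end{Theorem}

\begin{proof}
Necessity follows from Lemma \ref{sweep}(ii) with $\alpha=0$. For sufficiency, note that two facets with a common vertex have the same size because the link of that vertex is pure. As $\D$ is connected, all facets have the same size $d\ge3$. All links of nonempty faces are matroidal. By Lemma \ref{sweep}(ii) it remains to show that $\D_\alpha$ is connected for generic $\alpha$.

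List the facets as $F_1,\dots,F_s$ by increasing $\ell_F(\alpha)$, and put $\Sigma_k=\langle F_1,\dots,F_k\rangle$. Let $v,v'$ be vertices of $F_k$ lying in $\Sigma_{k-1}$. Lemma \ref{sweep}(i), applied to their links, gives facets $H\ni v$ and $H'\ni v'$ of $\Sigma_{k-1}$ adjacent to $F_k$. Since $|H\cap H'|\ge d-2\ge1$, the vertices $v,v'$ lie in the same component of $\Sigma_{k-1}$. Thus $F_k$ meets at most one component of $\Sigma_{k-1}$, and the number of components of $\Sigma_k$ never decreases with $k$. Since $\Sigma_s=\D$ is connected, so is every $\Sigma_k$. Finally, $\D_\alpha$ is void or one of the $\Sigma_k$.
\end{proof}

We turn to graphs. There an obstruction can be concentrated on four vertices.

\begin{Lemma}\label{four}
Let $(\D,w)$ be a weighted graph which is not matroidal. Then there are disjoint edges $F,G$ and a vector $\beta\ge0$ with support $F\cup G$ such that
\[
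\beta(\ov F)=w_F,\quad \beta(\ov G)=w_G,\quad \beta(\ov H)>w_H\ \text{ for all other $2$-subsets $H$ of $[n]$}.
\]
\end{Lemma}

\begin{proof}
Take a bounded edge $[p_F,p_G]$ with $F\cap G=\emptyset$ and $\alpha$ as in \eqref{edge}. Then $\alpha$ satisfies the displayed relations; for nonedges $H$ this is because $\alpha$ is positive. Put $U=F\cup G$ and $z=\alpha(\ov U)$. Let $\beta_i=\alpha_i+z/2$ for $i\in U$ and $\beta_i=0$ otherwise. If $H\subseteq U$, then $\beta(\ov H)=\alpha(\ov H)$. If not, $\beta(\ov H)\ge\alpha(U\setminus H)+3z/2\ge\alpha(\ov H)$.
\end{proof}

The next lemma is the source of the bound $3$.

\begin{Lemma}\label{rounding}
Let $(\D,w)$ be a weighted graph which is not matroidal, and let $m\ge3$. Then there are $a\in\NN^n$ and an edge $G$ such that $\D_{a/m}$ is disconnected, $G$ is one of its components, and $a(\ov G)=mw_G-1$.
\end{Lemma}

\begin{proof}
Take $F=\{1,2\}$, $G=\{3,4\}$ and $\beta$ as in Lemma \ref{four}. The numbers $\beta_1,\dots,\beta_4$ are positive, and $\beta_1+\beta_2=w_G$ and $\beta_3+\beta_4=w_F$ are integers. So we can write $\beta=b+\theta$ with $b\in\NN^n$, $\theta\ge0$ and
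\[
\theta_1+\theta_2=\theta_3+\theta_4=1 .
\]
Lemma \ref{four} is symmetric in $F$ and $G$, so we may relabel in such a way that $\theta_1$ is the least of $\theta_1,\dots,\theta_4$. Put
\[
a=mb+(0,\,m-1,\,1,\,m-2,\,0,\dots,0).
\]
Then $a(\ov F)=mw_F-1$ and $a(\ov G)=mw_G-1$, whence $F,G\in\D_{a/m}$.

It suffices to show that $a(\ov H)\ge mw_H$ for every edge $H\ne G$ meeting $G$. Write $G=\{j,k\}$ with $j\in H$. If $H=\{2,j\}$, then $\theta(\ov H)=\theta_1+\theta_k\le\theta_j+\theta_k=1$. Since $w_H<\beta(\ov H)$, we get $w_H\le b(\ov H)$, and we are done. Otherwise $2,k\in\ov H$. Now $\theta(\ov H)\le2$ gives $w_H\le b(\ov H)+1$, while $m\ge3$ gives $a(\ov H)\ge mb(\ov H)+(m-1)+1$.
\end{proof}

Matroidal graphs can be described by a relaxed form of the three-term tropical Pl\"ucker relation. Let $W_i$ be the largest weight of an edge containing the vertex $i$.

\begin{Proposition}\label{graph}
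A weighted graph is matroidal if and only if every ordered pair of disjoint edges $F=\{u,v\}$, $G=\{p,q\}$ satisfies
\begin{equation}\label{E}
w_{uv}+w_{pq}\le\max\{w_{up}+w_{vq},\ w_{uq}+w_{vp},\ \mu_u+\mu_v\},
\end{equation}
where $\mu_i=\frac12\max\{w_{ip}+w_{iq},\ 2W_i-w_{uv}\}$ for $i=u,v$.
\end{Proposition}

\begin{proof}
Suppose the graph is not matroidal, and take $F,G,\beta$ from Lemma \ref{four}. Both $w_{up}+w_{vq}$ and $w_{uq}+w_{vp}$ are less than $\beta([n])=w_F+w_G$. Moreover $w_{up}+w_{uq}<2\beta_v+w_F$ and $W_u<\beta_v+w_F$, so $\mu_u<\beta_v+w_F/2$. Likewise $\mu_v<\beta_u+w_F/2$. Hence $\mu_u+\mu_v<w_G+w_F$, and \eqref{E} fails.

Conversely, suppose that \eqref{E} fails for $F,G$. For $i=u,v$ consider the nonnegative function
\[
f_i(t)=\max\{w_{ip}-w_F+t,\ w_{iq}-t,\ W_i-w_F\}\qquad(t\in\RR).
\]
Its minimum is $\mu_i-w_F/2$ and is attained on a closed interval $T_i$. To the right of $T_i$ it is given by the first term, and to the left by the second. On $T_u\cap T_v$ the sum $f_u+f_v$ equals $\mu_u+\mu_v-w_F$. If the intervals are disjoint, then between them it equals $w_{up}+w_{vq}-w_F$ or $w_{uq}+w_{vp}-w_F$. In all cases $f_u(t)+f_v(t)<w_G$ for some $t$. As $w_{ip},w_{iq}\le W_i$, each $f_i$ is nonincreasing for $t\le0$ and nondecreasing for $t\ge w_F$. So we may assume $0\le t\le w_F$.

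For small $\varepsilon>0$ put
\[
\alpha_p=t,\quad \alpha_q=w_F-t,\quad \alpha_u=f_v(t)+\varepsilon,\quad \alpha_v=f_u(t)+\varepsilon,
\]
and $\alpha_i=0$ elsewhere. Then $\ell_F(\alpha)=1$, $\ell_G(\alpha)<1$, and $\ell_H(\alpha)>1$ for each edge $H\ne F$ meeting $F$. Thus $\D_{\lambda\alpha}$ is disconnected for $\lambda<1$ close to $1$. By Lemma \ref{sweep}(ii) the graph is not matroidal.
\end{proof}

\begin{Corollary}\label{criterion}
A weighted complex is matroidal if and only if all its links of positive dimension are connected and all its one-dimensional links are matroidal, that is, satisfy \eqref{E}.
\end{Corollary}

\begin{proof}
Use Theorem \ref{local} and induction on the dimension.
\end{proof}

\begin{Example}
For the path with edges $\{1,2\},\{2,3\},\{3,4\}$, which is not a matroid, \eqref{E} reads $w_{12}+w_{34}\le w_{23}$. By Theorem \ref{SymMain}, all symbolic powers of $(x_3,x_4)\cap(x_1,x_4)^2\cap(x_1,x_2)$ are therefore Cohen-Macaulay.
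\end{Example}

\section{Cohen-Macaulayness of symbolic powers}

Let $\mm=(x_1,\dots,x_n)$. A module $N$ satisfies $(S_2)$ if $\depth N_P\ge\min\{2,\dim N_P\}$ for all $P$ in its support. When such a property is attributed to an ideal $J$, it refers to $S/J$. A homogeneous ideal $J$ is \emph{quasi-Buchsbaum} if $\mm H^i_\mm(S/J)=0$ for $i<\dim S/J$, and \emph{generalized Cohen-Macaulay} if these local cohomology modules have finite length. The latter holds if and only if $S/J$ is equidimensional and Cohen-Macaulay away from $\mm$ \cite{CST}. Each of the properties Cohen-Macaulay, Buchsbaum, quasi-Buchsbaum, generalized Cohen-Macaulay implies the next.
\smallskip

Consider an ideal $J=\bigcap_{F\in\F(\D)}Q_F$, where $Q_F$ is a $P_{\ov F}$-primary monomial ideal. For $a\in\NN^n$ let $\D_a(J)$ be generated by the facets $F$ with $x^a\notin Q_F$, and let $\D_a(S)$ be void. Note that $\D_0(J)=\D$ and $\D_a(I_{\D,w}^{(m)})=\D_{a/m}$. We need the following case of Takayama's formula \cite{Ta}, in the functorial form used in \cite{TT,HM1}.

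\begin{Lemma}\label{H1}
For $a\in\NN^n$ we have $H^1_\mm(S/J)_a\cong\widetilde H^0(\D_a(J),K)$. Under these isomorphisms, multiplication by a monomial and passage to a larger ideal of the same form correspond to restriction of cochains. In particular, $\D$ is connected if $H^1_\mm(S/J)=0$, or if $\mm H^1_\mm(S/J)=0$ and $Q_F\subseteq\mm^2$ for all $F$.
\end{Lemma}

\begin{proof}
The degree $a$ part of $(S/J)[x_i^{-1}\mid i\in\sigma]$ is spanned by $x^a$. It is nonzero exactly when $x^a\notin Q_F$ for some facet $F\supseteq\sigma$. So the degree $a$ part of the \v Cech complex is the augmented cochain complex of $\D_a(J)$, shifted by one, and the maps are as stated. For the last assertion take $a=0$. In the second case $\D_{e_1}(J)=\D_0(J)$, so $x_1$ acts injectively on $H^1_\mm(S/J)_0$, which must vanish. (This is the argument of \cite[Lemma 3.8]{TT}.)
\end{proof}

For $\sigma\in\D$ let $R_\sigma=K(x_i\mid i\in\sigma)[x_i\mid i\notin\sigma]$. Its localization at the graded maximal ideal is $S_{P_{\ov\sigma}}$. The ideal $J_\sigma=JR_\sigma=\bigcap_{F\supseteq\sigma}Q_FR_\sigma$ has the above form for the complex $\lk\sigma$, and $\dim R_\sigma/J_\sigma=\dim\lk\sigma+1$. If $J=I_{\D,w}^{(m)}$, then $J_\sigma=I_{\lk\sigma,w}^{(m)}$. We refer to this as \emph{localizing at $\sigma$}.

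\begin{Lemma}\label{window}
Let $I=I_{\D,w}$ with $\dim\D\ge1$. Assume that $H^1_\mm(I^{(r)}/I^{(m)})=0$, where $0\le r<m$ and $m\ge3$. Then $\D$ is connected. If $\dim\D=1$, then $(\D,w)$ is matroidal.
\end{Lemma}

\begin{proof}
The map $H^1_\mm(S/I^{(m)})\to H^1_\mm(S/I^{(r)})$ is injective. Apply Lemma \ref{H1} to the indicator function of a component. We find that if $a\in\NN^n$ and $\D_{a/m}$ is disconnected, then
\begin{equation}\label{survive}
\text{each component of $\D_{a/m}$ has a facet $F$ with $a(\ov F)<rw_F\le mw_F-1$.}
\end{equation}

Suppose that $\D$ is disconnected. Let $X$ be the set of all $a\in\NN^n$ such that $\D_{a/m}$ has facets $F,G$ in two different components of $\D$. Then $0\in X$, and $X$ is finite because $\ov F\cup\ov G=[n]$. But by \eqref{survive}, $a\in X$ implies $a+e_1\in X$, a contradiction.

If $\dim\D=1$, it follows that $\D$ is a graph. Were it not matroidal, the component $G$ of Lemma \ref{rounding} would violate \eqref{survive}.
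\end{proof}

For the converse we use polarization, as Lyle and Mantero \cite{LM} do for $w=1$. The ordering of the facets is different from theirs and comes from $\Pi(\D,w)$.

\begin{Proposition}\label{shell}
If $(\D,w)$ is matroidal, then the polarization of $I_{\D,w}$ is the Stanley-Reisner ideal of a pure shellable complex.
\end{Proposition}

\begin{proof}
We polarize $x_i^c$ to $x_{i,0}\cdots x_{i,c-1}$, using the index set $V$ of all $(i,j)$ with $i\in[n]$ and $0\le j<\max_F w_F$. Given $X\subseteq V$, let $c_i$ be the least $j\ge 0$ with $(i,j)\notin X$. Then $X$ is a face of the polarized complex if and only if $x^c\notin I_{\D,w}$. Hence its facets are the complements of the sets
\[
C(F,a)=\{(i,a_i)\mid i\in\ov F\},\qquad F\in\F(\D),\ a\in\NN^{\ov F},\ a(\ov F)<w_F
\]
(compare \cite[Proposition 2.5]{Fa}). These sets all have the same size.

Choose $\varepsilon\in\RR^n_{>0}$ such that $\varepsilon([n])<1$ and $1,\varepsilon_1,\dots,\varepsilon_n$ are linearly independent over $\QQ$. Then $c+\varepsilon$ is generic for each $c\in\NN^n$. Put
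\[
\lambda(F,a)=\big(a(\ov F)+\varepsilon(\ov F)\big)/w_F .
\]
The condition $a(\ov F)<w_F$ is equivalent to $\lambda(F,a)<1$. Order the pairs by increasing $\lambda$, breaking ties arbitrarily. Let $(G,b)$ precede $(F,a)$. To get a shelling we need a pair $(H,c)$ with $\lambda(H,c)<\lambda(F,a)$ such that $C(H,c)\setminus C(F,a)$ consists of one element, which belongs to $C(G,b)$.

If $b_i<a_i$ for some $i\in\ov F\cap\ov G$, take $H=F$ and replace $a_i$ by $b_i$. Otherwise $b\ge a$ on $\ov F\cap\ov G$, which forces $G\ne F$. Let $c\in\NN^n$ be equal to $a$ on $\ov F$, to $b$ on $F\setminus G$, and to $0$ on $F\cap G$. For $\alpha=c+\varepsilon$ we have
\[
\ell_G(\alpha)\le\lambda(G,b)\le\lambda(F,a)=\ell_F(\alpha),
\]
and $\ell_G(\alpha)\ne\ell_F(\alpha)$ by genericity. Lemma \ref{sweep}(i) gives a facet $H$ with $F\setminus H=\{i\}$, $i\notin G$, and $\ell_H(\alpha)<\ell_F(\alpha)$. Restrict $c$ to $\ov H$. Then $\lambda(H,c)=\ell_H(\alpha)$ and $C(H,c)\setminus C(F,a)=\{(i,b_i)\}$, as required.
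\end{proof}

\begin{proof}[Proof of Theorem \ref{SymMain}]
The implications (v)$\Rightarrow$(i)$\Rightarrow$(ii)$\Rightarrow$(iii) are standard, and (iii) is the case $r=0$ of (iv).

(iv)$\Rightarrow$(vi). The module $I^{(r)}/I^{(m)}$ is nonzero at each minimal prime of $I$, so its support is $V(I)$. If $\dim\lk\sigma\ge1$, its localization at $\sigma$ therefore has depth at least $2$. By Lemma \ref{window}, $\lk\sigma$ is connected, and is matroidal when it has dimension one. Now apply Corollary \ref{criterion}.

(vi)$\Rightarrow$(v). Since $\Pi(\D,mw)=\frac1m\Pi(\D,w)$, Proposition \ref{shell} applies to $I^{(m)}=I_{\D,mw}$.

Finally let $\dim\D\ge2$. Clearly (i) implies (vii). If $I^{(m)}$ is quasi-Buchsbaum, its localization at each vertex is Cohen-Macaulay. So the link of each vertex is matroidal by (ii)$\Rightarrow$(vi). By Lemma \ref{H1}, $\D$ is connected, and Theorem \ref{local} gives (vi).
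\end{proof}

We also get a weighted form of \cite[Theorem 3.7]{TT}.

\begin{Corollary}
Let $\dim\D\ge2$ and $m\ge3$. Then $I_{\D,w}^{(m)}$ is generalized Cohen-Macaulay if and only if $\D$ is pure and its connected components are matroidal. In this case all symbolic powers are generalized Cohen-Macaulay.
\end{Corollary}

\begin{proof}
A symbolic power is generalized Cohen-Macaulay if and only if $\D$ is pure and the same symbolic power is Cohen-Macaulay for the link of every vertex. Apply Theorem \ref{SymMain} to these links and Theorem \ref{local} to the components.
\end{proof}

\section{Cohen-Macaulayness of ordinary powers}

Let $I$ be a monomial ideal with $\sqrt I=I_\D$ which is generically a complete intersection. This means that its primary components at the minimal primes have the form
\[
Q_F=(x_i^{b_{F,i}}\mid i\notin F),\qquad F\in\F(\D).
\]
Embedded components are allowed. Put $J=\bigcap_FQ_F$ and $J^{(m)}=\bigcap_FQ_F^m$. Then $J^{(m)}$ is the intersection of the minimal primary components of $I^m$, and $I^m\subseteq J^m\subseteq J^{(m)}$. We have $x^a\in Q_F^m$ if and only if
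\[
o_F(x^a):=\sum_{i\notin F}\lfloor a_i/b_{F,i}\rfloor\ge m.
\]
We first examine the cases $\dim\D=0$ and $\dim\D=1$.

\begin{Lemma}\label{points}
Assume that $\dim\D=0$ and $J^m=J^{(m)}$ for some $m\ge2$. Then $\D$ has at most two vertices, and $b_{F,j}=b_{G,j}$ for all facets $F,G$ and all $j\notin F\cup G$.
\end{Lemma}

\begin{proof}
Let $1,\dots,r$ be the vertices, and write $Q_i=(x_j^{b_{ij}}\mid j\ne i)$. Suppose that for some $j\in[n]$ the numbers $b_{ij}$ with $i\le r$, $i\ne j$, are not all equal. Let $b=b_{kj}>c=b_{lj}$ be their two largest values. Put $x=x_j$, $y=x_k$, $z=x_l$, and let $s$ be minimal with $g=x^cz^s\in J$. It exists because $x^c\in Q_l$, and $s\ge1$ because $x^c\notin Q_k$. If $x^ez^t\in J$, then $e\ge c$ by membership in $Q_l$. If moreover $e<b$, then $x^cz^t\in J$ by the choice of $b$ and $c$, so $t\ge s$.

Let $f\in J$ be any monomial of degree $b$ in $x$, and put $h=f^{m-1}g/x$. We claim that $h\in Q_i^m$ for all $i$. If $i=j$ or $b_{ij}=b$, this holds since $g/x\in Q_i$. Otherwise it holds since
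\[
\deg_xh=(m-1)b+c-1\ge mc\ge mb_{ij}.
\]
By hypothesis, $h$ is then a product of $m$ monomials of $J$. We shall choose $f$ so that $m-1$ of these factors have $x$-degree at least $b$ and the remaining one has $x$-degree at least $c$. This contradicts the value of $\deg_xh$.

Put $q=b_{jl}$ if $j\le r$ and $q=0$ if $j>r$. Every monomial $x^ez^t\in J$ has $t\ge q$, so $s\ge q$.

If $s>q$, take $f=x^bz^q$. Then $h$ involves only $x$ and $z$, and $\deg_zh=(m-1)q+s$. So at most one factor has $z$-degree $\ge s$, and hence at most one has $x$-degree $<b$. All have $x$-degree $\ge c$.

If $s=q$, then $j\le r$. Take $f=x^by^p$ with $p=b_{jk}$, so that $h$ is $y^{(m-1)p}z^q$ times a power of $x$. Each factor lies in $Q_j$ and is thus divisible by $y^p$ or $z^q$. Therefore $m-1$ factors have the form $x^ey^p$ and one has the form $x^ez^q$. The former lie in $Q_k$ and have $e\ge b$. The latter has $e\ge c$.

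So $b_{ij}=b_j$ does not depend on $i$. Suppose $r\ge3$, and put $y_i=x_i^{b_i}$ for $i=1,2,3$. Every monomial of $J$ in $x_1,x_2,x_3$ is divisible by two of the $y_i$. Hence $(y_1y_2)^{m-1}y_3\notin J^m$. But this monomial lies in $J^{(m)}$.
\end{proof}

\begin{Lemma}\label{curves}
Assume that $\dim\D=1$ and $H^1_\mm(S/J^{(m)})=0$ for some $m\ge3$. If the conclusion of Lemma \ref{points} holds after localizing at any vertex, then $\D$ is a matroid.
\end{Lemma}

\begin{proof}
By Lemma \ref{H1}, $\D$ is connected, hence a path or a cycle. Moreover $b_{F,j}=b_{G,j}$ whenever $F$ and $G$ are joined by a chain of edges none of which contains $j$. Paths with at most two edges and cycles of length at most four are matroids. In the other cases number the vertices consecutively and put
\[
x^a=x_1^{(m-1)b_{34,1}}\,x_3^{b_{12,3}}\,x_4^{b_{12,4}}.
\]
Then $o_{12}(x^a)=2$, $o_{34}(x^a)=m-1$ and $o_{23}(x^a)=m$. For a cycle of length at least five we also have $b_{45,1}=b_{34,1}$ and, going around the cycle, $b_{45,3}=b_{12,3}$; hence $o_{45}(x^a)=m$. In either case $\{1,2\}$ and $\{3,4\}$ lie in different components of $\D_a(J^{(m)})$. This contradicts Lemma \ref{H1}.
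\end{proof}

\begin{Lemma}\label{transversal}
Let $\D$ be a matroid whose zero-dimensional links have at most two vertices. Then there are disjoint sets $V_1,\dots,V_c$ such that the complements of the facets are the sets $\{j_1,\dots,j_c\}$ with $j_t\in V_t$. In particular, $I_\D$ is a complete intersection.
\end{Lemma}

\begin{proof}
The vertex sets of the zero-dimensional links are the complements of the hyperplanes of $\D$, that is, the circuits of the dual matroid. As these have at most two elements, the bases of the dual are the transversals of its parallel classes $V_1,\dots,V_c$. Then $I_\D$ is generated by the monomials $\prod_{j\in V_t}x_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{OrdMain}]
The implications (iv)$\Rightarrow$(i)$\Rightarrow$(ii)$\Rightarrow$(iii) and (i)$\Rightarrow$(v) are standard. We derive (iv) from (iii), and at the same time from (v) when $\dim\D\ge2$.

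Under (iii), $I^m$ has no embedded primes, so $I^m=J^{(m)}$. Under (v), its only possible embedded prime is $\mm$. Thus $J^{(m)}/I^m=H^0_\mm(S/I^m)$, and $J^{(m)}$ is quasi-Buchsbaum as well. In both cases
\begin{equation}\label{socle}
\mm J^{(m)}\subseteq I^m,
\end{equation}
and Lemma \ref{H1} shows that all links of positive dimension, including $\D$, are connected.

Let $\sigma$ be a face with $\dim\lk\sigma\le1$. Under (v) it is nonempty. So in both cases $J_\sigma^m=J_\sigma^{(m)}$, and this ideal is Cohen-Macaulay. By Lemma \ref{points}, zero-dimensional links have at most two vertices, and $b_{F,j}=b_{G,j}$ for facets $F,G$ of such a link and $j\notin F\cup G$. By Lemma \ref{curves}, one-dimensional links are matroids. Corollary \ref{criterion} with $w=1$ shows that $\D$ is a matroid.

Take $V_1,\dots,V_c$ from Lemma \ref{transversal}. Two transversals containing $j$ are connected by single exchanges which keep $j$. Hence $b_{F,j}=b_j$ is independent of $F$, and
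\[
J=(f_1,\dots,f_c),\qquad f_t=\prod_{j\in V_t}x_j^{b_j},
\]
is a complete intersection. It remains to see that $I=J$. Suppose $f_t\notin I$ and pick $j\in V_t$. By \eqref{socle}, $x_jf_t^m$ is a product of $m$ monomials of $I$. They involve only the variables of $V_t$, so each is a proper multiple of $f_t$. Comparing degrees gives $m\le1$, a contradiction.
\end{proof}

The next two examples show that the hypotheses of Theorems \ref{SymMain} and \ref{OrdMain} cannot be interchanged, even if $3$ is replaced by a larger constant. We use \cite[Theorem 1.6]{MT}: an unmixed monomial ideal $L$ is Cohen-Macaulay if and only if $\D_a(L)$ is Cohen-Macaulay for all $a\in\NN^n$. For graphs this means connected.

\begin{Example}\label{ex1}
The ideal $I=(x_3,x_4)\cap(x_1^N,x_4)\cap(x_1,x_2)$ is generically a complete intersection. The complex $\D_a(I^{(m)})$ is disconnected if and only if $a_3+a_4<m$, $a_1+a_2<m$ and $\lfloor a_1/N\rfloor+a_4\ge m$. So $I^{(m)}$ is Cohen-Macaulay exactly for $m\le N$.
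\end{Example}

\begin{Example}\label{ex2}
Let $p$ be a prime and $n=p+1$. Let $\D$ consist of $n$ points, each of weight $k=(p-1)!$, and put $I=I_{\D,w}$. We claim that $I^m$ is Cohen-Macaulay exactly for $m<p$. Since $\dim S/I=1$, we must decide when $I^m=I^{(m)}$.

We have $x^a\in I^{(m)}$ if and only if $a([n])-\max_ia_i\ge mk$. By Wilson's theorem, $k+1=p\tau$ for an integer $\tau$. So the least degree of an element of $I^{(m)}$ is
\[
mk+\lceil mk/p\rceil=m(k+\tau)-\lfloor m/p\rfloor .
\]
For $I^m$ it is $m(k+\tau)$. Hence $I^m\ne I^{(m)}$ for $m\ge p$.

Let $m<p$ and $x^a\in I^{(m)}$. To prove $x^a\in I^m$ we may assume that $a_1$ is the largest exponent and $a_2+\dots+a_n=mk$. Then $a_1\ge\lceil mk/p\rceil=m\tau$. Write $a_1=t_1+\dots+t_m$ with integers $t_j\ge\tau$ differing by at most one. It suffices to find a nonnegative integer $m\times p$ matrix with row sums $k$, column sums $a_2,\dots,a_n$, and entries at most $t_j$ in row $j$. Indeed, $t_j$ followed by row $j$ is then the exponent of a monomial of $I$. By the max-flow min-cut theorem, the matrix exists if any $s$ of the column sums add up to at most $\sum_j\min\{k,st_j\}$. The numbers $st_j$ are either all $\le k$ or all $\ge k$, because $s$ divides $k$ for $1\le s<p$, and $pt_j>k$. So the bound equals $\min\{mk,sa_1\}$, and the condition holds.
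\end{Example}

\section{Applications}

We begin with valuated matroids \cite{DW}. A function $\nu:\F(\D)\to\ZZ$ is a \emph{valuated matroid} if for all facets $F,G$ and all $i\in F\setminus G$ there is $j\in G\setminus F$ such that $F'=(F\setminus\{i\})\cup\{j\}$ and $G'=(G\setminus\{j\})\cup\{i\}$ are facets and
\[
\nu_F+\nu_G\le\nu_{F'}+\nu_{G'} .
\]
This forces $\D$ to be a matroid. If $\D$ is known to be a matroid, it is enough to check the pairs with $|F\setminus G|=2$, by the local exchange theorem \cite[Theorem 6.4]{Mu}.

\begin{Theorem}\label{valuated}
Let $(\D,w)$ be a weighted complex. If $w$ is a valuated matroid, then $(\D,w)$ is matroidal, so all symbolic powers of $I_{\D,w}$ are Cohen-Macaulay. Conversely, if $(\D,w)$ is matroidal and $4\max_Fw_F<5\min_Fw_F$, then $w$ is a valuated matroid.
\end{Theorem}

\begin{proof}
Links of positive dimension in a matroid are connected. In a one-dimensional link the exchange inequality gives
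\begin{equation}\label{P}
w_{uv}+w_{pq}\le\max\{w_{up}+w_{vq},\ w_{uq}+w_{vp}\}
\end{equation}
for disjoint edges $\{u,v\},\{p,q\}$. This implies \eqref{E}, and Corollary \ref{criterion} applies.

For the converse let $\lambda$ and $\Lambda$ be the least and the largest weight of a facet. Suppose that \eqref{P} fails in some one-dimensional link. Then $\mu_u+\mu_v\ge w_{uv}+w_{pq}$ by \eqref{E}. We cannot have $\mu_i=(w_{ip}+w_{iq})/2$ for both $i$, since $\mu_u+\mu_v$ would then be the mean of the two terms on the right of \eqref{P}. So one $\mu_i$ is at most $\Lambda-\lambda/2$, and the other is at most $\Lambda$. This gives $2\Lambda-\lambda/2\ge2\lambda$, contrary to the hypothesis.

Thus \eqref{P} holds. As $\Lambda<2\lambda$, both summands of the larger term on its right are nonzero. Hence any two disjoint edges of a one-dimensional link lie on a $4$-cycle, and \eqref{E} holds for the constant weight $1$. By Corollary \ref{criterion}, $\D$ is a matroid. The local exchange theorem finishes the proof.
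\end{proof}

\begin{Corollary}\label{valcor}
A function $\nu:\F(\D)\to\ZZ$ is a valuated matroid if and only if $\bigcap_{F}P_{\ov F}^{\,3(\nu_F+N)}$ is Cohen-Macaulay for all large $N$.
\end{Corollary}

\begin{proof}
Apply Theorems \ref{SymMain} and \ref{valuated} to $w=\nu+N$.
\end{proof}

We now come to ideals lying between two powers of $I_\D$.

\begin{proof}[Proof of Theorem \ref{between}]
Put $I=I_\D$ and $w=1$.

(i) Let $\G=\lk\sigma$ have positive dimension and let $P=P_{\ov\sigma}$. Since $\sqrt J=I$, we have $\depth(S/J)_P\ge2$. The map $(S/I^{(M)})_P\to(S/I^{(m)})_P$ factors through $(S/J)_P$, so it induces zero on first local cohomology. By Lemma \ref{H1}, the restriction
\[
\widetilde H^0(\G_{a/M},K)\to\widetilde H^0(\G_{a/m},K)
\]
is zero for all $a\in\NN^{\ov\sigma}$. Taking $a=0$ shows that $\G$ is connected.

Suppose that $\G$ is a graph but not a matroid. Then there are an edge $\{p,q\}$ and a third vertex $v$ joined to neither $p$ nor $q$. Let $\{u,v\}$ be an edge. Put $a_v=m-1$, $a_p=\lfloor(m-1)/2\rfloor$, $a_q=\lceil(m-1)/2\rceil$, and $a_i=0$ otherwise. Both $\{u,v\}$ and $\{p,q\}$ lie in $\G_{a/m}$. Any other edge $H$ meeting $\{p,q\}$ misses $v$ and one of $p,q$, so $a(\ov H)\ge\lfloor3(m-1)/2\rfloor\ge M$. Thus $\{p,q\}$ is a component of $\G_{a/M}$ whose indicator function is not constant on $\G_{a/m}$, a contradiction. By Corollary \ref{criterion}, $\D$ is a matroid.

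(ii) As $J$ has no embedded primes, $I^{(M)}\subseteq J\subseteq I^m\subseteq I^{(m)}$. For integers $M\ge m\ge3$, the inequality $3M\le4m-2$ implies $2M\le3m-3$. So $\D$ is a matroid by (i). Suppose that a zero-dimensional link $\lk\sigma$ has three vertices $1,2,3$. The monomial $x_1^{\lfloor M/2\rfloor}(x_2x_3)^{\lceil M/2\rceil}$ lies in $I_\sigma^{(M)}$. It does not lie in $I_\sigma^m$, since its degree is $\lceil3M/2\rceil<2m$ and $x_1,x_2,x_3\notin I_\sigma$. This contradicts $I^{(M)}\subseteq I^m$. Now apply Lemma \ref{transversal}.

To see that (i) is sharp, let $2M>3m-3$. The graph $\D$ with edges $\{1,2\}$, $\{1,3\}$, $\{2,3\}$, $\{1,4\}$ is not a matroid. Give it the weights $w_{12}=w_{13}=M$ and $w_{23}=w_{14}=m$. Then $J=I_{\D,w}$ lies between $I_\D^{(M)}$ and $I_\D^{(m)}$. If $\D_a(J)$ were disconnected, we would have
\[
a_2+a_3\le m-1,\quad a_1+a_4\le m-1,\quad a_3+a_4\ge M,\quad a_2+a_4\ge M,
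\]
and hence $2M\le3m-3$. So $J$ is Cohen-Macaulay.

To see that (ii) is sharp, let $3M>4m-2$ and $I=(x_1x_2,x_1x_3,x_2x_3)$. The ideal $J=I^{(M)}$ is Cohen-Macaulay and contains $I^M$. If $x^a\in J$, then any two exponents add up to at least $M\ge m$, and all three to at least $\lceil3M/2\rceil\ge2m$. It follows that $\sum_i\min\{a_i,m\}\ge2m$. So $x^a$ is divisible by a monomial $x^c$ of degree $2m$ with all $c_i\le m$, and $x^c=\prod_i(x_1x_2x_3/x_i)^{m-c_i}\in I^m$. Thus $J\subseteq I^m$, although $I$ is not a complete intersection.
\end{proof}

\end{document}
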